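\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\varepsilon}
\def\C{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\begin{titlepage}
\vspace{4cm}
\begin{center}
{\Large \bf Matrix product ground states of spin 1/2 chains with
Dzyaloshinskii-Moriya interactions in any bond dimension}\\
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\begin{abstract}
We determine when a homogeneous spin 1/2 chain with nearest-neighbor
Heisenberg and Dzyaloshinskii-Moriya interactions, in an arbitrary uniform
field, has an exact matrix product ground state. The matrices may have any
dimension $D$, and the Hamiltonian need not be frustration free. Outside an
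explicit set of exchange couplings of measure zero, we prove that such a state
exists if and only if there is an exact product ground state of period at most
$D$. Hence generalized Pauli matrices already produce every such model, and an
entangled matrix product state is never the unique ground state. The theorem
covers all XXZ chains (other than the Ising limit) with an axial
Dzyaloshinskii-Moriya vector, and all isotropic chains with an arbitrary one.
It follows from a formula which expresses the energy of any matrix product
eigenstate as an average of $D$ classical bond energies. We also show that a
transverse field removes all matrix product eigenstates of the chains
introduced by Asoudeh, and we compute the one and two-point functions of a
deformation of these chains which remains solvable in a field.
\end{abstract}
\vskip 2cm PACS Numbers: 75.10.Jm, 75.10.Pq, 03.67.Mn
\end{titlepage}

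\section{Introduction}\label{intro}

Matrix product states are among the main sources of exact results on quantum
spin chains \cite{aklt,fnw,ksz,review}. The usual strategy is to choose a set
of matrices and then to find positive local operators, each of which
annihilates the state. Their sum is a frustration-free parent Hamiltonian. For
spin 1 this gives nearest-neighbor chains with a unique entangled ground state
\cite{aklt}. For spin 1/2, where a nearest-neighbor Hamiltonian consists of
Heisenberg exchange, a Dzyaloshinskii-Moriya (DM) term \cite{D,M} and a
magnetic field, the list of examples is much shorter \cite{kur,aks,a1}.\\

In \cite{source}, Asoudeh added an infinite family to this list by taking the
two matrices to be the generalized Pauli operators in $D$ dimensions. For
$D>2$ the parent Hamiltonian contains a DM term, with a coupling fixed by $D$,
and the state turns out to be a sum of $D$ periodic product states. That paper
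leaves two problems open. One is the classification of the models which arise
from matrices of arbitrary dimension. The other is the inclusion of a uniform
magnetic field.\\

For frustration-free Hamiltonians both problems are by now well understood.
Chen et al.\ \cite{chen} proved that a frustration-free two-body Hamiltonian of
qubits always has a ground state which is a product of one- and two-qubit
states. Nearest-neighbor parent Hamiltonians were classified in \cite{fat},
and their ground spaces and gaps were analyzed by Bravyi and Gosset \cite{bg}.
Product eigenstates have also been studied in detail \cite{baxter,grsp,gp}.\\

A matrix product state can, however, be an eigenstate without being annihilated
by the local terms, because the contributions of neighboring bonds may cancel,
as they do for the exclusion process \cite{dehp}. Gehrmann and Essler \cite{ge}
have recently constructed entangled eigenstates of a spin 1/2 chain with DM
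interaction in this way. Garre Rubio et al.\ \cite{grmsv} proved that this
cancellation is the general mechanism for injective states, and Wang et al.\
\cite{wgm} described all the resulting Hamiltonians for a given state. These
works do not decide which spin 1/2 chains have such a state as a ground state,
and the theorem of \cite{chen} does not apply to them.\\

In this paper we answer this question for all fields and almost all exchange
couplings. The idea is to factorize the determinant of a linear combination of
the two matrices. Its $D$ linear factors define $D$ classical spins. We show
that these spins can be arranged in closed cycles, and that the exact energy
per site of the matrix product state equals the mean classical energy of the
cycles. For a ground state, every cycle is then an exact product ground state.
Thus the appearance of periodic product states in \cite{source} is an instance
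of a general law, and for chains the no-go theorem of \cite{chen} extends to
matrix product ground states of frustrated Hamiltonians. The couplings which
our proof does not reach are listed explicitly.\\

The paper is organized as follows. Section \ref{brief} recalls the formalism
and derives the local equation that we need. In section \ref{model} we define
the model and prove the main theorems. In section \ref{axial} we apply them to
axially symmetric exchange in a uniform field, and in section \ref{corr} we
compute correlation functions of a solvable family in a field. We close with a
discussion.

\section{A brief review of matrix product states}\label{brief}

Two complex $D\times D$ matrices $A_0,A_1$ define, on a ring of $N$ spins, the
unnormalized state
\begin{equation}\label{mps}
|\Psi_N\ra=\sum_{i_1,\dots,i_N}\tr(A_{i_1}\cdots A_{i_N})\,|i_1,\dots,i_N\ra .
\end{equation}
We allow $|\Psi_N\ra$ to vanish for some $N$, as it does in \cite{source}, but
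not for all $N$. A state with a larger unit cell is included, after summing
over its translates, by taking block-cyclic matrices.

In a suitable basis the pair $A_0,A_1$ is block triangular with irreducible
diagonal blocks. Deleting the off-diagonal blocks, and the diagonal blocks in
which both matrices vanish, does not change (\ref{mps}) and does not increase
$D$. We always assume that this reduction has been made. By the density theorem
for semisimple representations, the unital algebra $\mathcal A$ generated by
$A_0,A_1$ is then isomorphic to a direct sum of full matrix algebras, and the
form $\tr(ab)$ is non-degenerate on it. The non-empty words in $A_0,A_1$ span
an ideal with a non-zero component in every summand, so they span all of
$\mathcal A$. In particular the identity is a combination of non-empty words.
Multiplying by powers of this combination, we can write any element of
$\mathcal A$ using only words longer than a prescribed length.

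\subsection{Parent Hamiltonians with frustration}

Let $H_N=\sum_{k=1}^Nh_{k,k+1}$, where $h$ is a Hermitian operator on two
spins. We call (\ref{mps}) a \emph{matrix product eigenstate} with energy $\ep$
per site if
\begin{equation}\label{eig}
H_N|\Psi_N\ra=N\ep\,|\Psi_N\ra\qquad\text{for all sufficiently large }N .
\end{equation}
This covers the frustration-free construction and that of \cite{ge}. If the
words of some length $L$ span all $D\times D$ matrices, then by the main
theorem of \cite{grmsv} condition (\ref{eig}) holds as soon as $|\Psi_N\ra$ is
an eigenvector for a single $N>2L+3$.

Let $\ep_0$ be the limit, as $N\to\infty$, of the lowest eigenvalue of $H_N/N$.
We speak of a \emph{matrix product ground state} if (\ref{eig}) holds with
$\ep=\ep_0$. This is the case whenever a matrix product eigenstate is a ground
state of infinitely many rings.

For a pair of matrices $U=(U_0,U_1)$ we write
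\begin{equation}
U(z)=zU_0-U_1 .
\end{equation}
The following lemma is a variant of the local characterization in
\cite{grmsv,wgm}. We give a direct proof which does not need injectivity.

\begin{lemma}\label{local}
Suppose that (\ref{eig}) holds with $\ep=0$. Then there are
$U_i,U'_i\in\mathcal A$ such that
\begin{equation}\label{hAA}
C_{ij}:=\sum_{l,m}\la ij|h|lm\ra A_lA_m=U_iA_j+A_iU'_j .
\end{equation}
Moreover, whenever $A(z)$ is invertible,
\begin{equation}\label{stat}
\tr\big[(U(z)+U'(z))\,A(z)^{-1}\big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $l_i,r_j\in\mathcal A$,
\begin{equation}\label{claim}
\sum_il_iA_i=0,\quad \sum_jA_jr_j=0\qquad\Longrightarrow\qquad
\sum_{i,j}l_iC_{ij}r_j=0 .
\end{equation}
Consider finite formal sums of bras of different positive lengths, and extend
the map $\la i_1\dots i_n|\mapsto A_{i_1}\cdots A_{i_n}$ linearly to a map
$\phi\mapsto[\phi]$ onto $\mathcal A$. Choose $\phi_i,\phi'_j$ with
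$[\phi_i]=l_i$ and $[\phi'_j]=r_j$, and put
\[
\phi=\sum_i\phi_i\otimes\la i|,\qquad \phi'=\sum_j\la j|\otimes\phi'_j .
\]
Then $[\phi]=[\phi']=0$. Let $\phi''$ contain only long bras. Apply each
component of $\phi\otimes\phi'\otimes\phi''$ to the equation
$H_N|\Psi_N\ra=0$ of the corresponding length, and add the results. The bonds
which do not touch the sites of $\phi'$ contribute an expression linear in
$[\phi']$, which vanishes. The bonds inside $\phi'$ and the bond between
$\phi'$ and $\phi''$ contribute an expression linear in $[\phi]$, which also
vanishes. Only the bond between $\phi$ and $\phi'$ remains, and it gives
$\tr(\sum l_iC_{ij}r_j[\phi''])=0$. Since $[\phi'']\in\mathcal A$ is arbitrary,
(\ref{claim}) follows.

The identity is a combination of non-empty words, so there are
$L_i,R_j\in\mathcal A$ with $\sum L_iA_i=\sum A_jR_j=1$. For fixed $a,b$ we may
use (\ref{claim}) with $l_i=\delta_{ai}-A_aL_i$ and $r_j=\delta_{jb}-R_jA_b$.
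Expanding the result gives (\ref{hAA}), with
\[
U_a=\sum_jC_{aj}R_j,\qquad U'_b=\sum_iL_iC_{ib}-\sum_{i,j}L_iC_{ij}R_jA_b .
\]

Finally, contract $H_N|\Psi_N\ra=0$ with $(z\la0|-\la1|)^{\otimes N}$ and use
(\ref{hAA}). This gives $\tr[(U(z)+U'(z))A(z)^{N-1}]=0$ for all large $N$. By
the Cayley-Hamilton theorem the inverse of a matrix is a combination of
arbitrarily high powers of it, which proves (\ref{stat}).
\end{proof}

\section{The model}\label{model}

Up to a constant, the most general homogeneous nearest-neighbor chain is given
by
\begin{equation}\label{h}
h=\sum_{a,b}J_{ab}\,\sigma^a\otimes\sigma^b
+\frac12\,\vec b\cdot(\vec\sigma\otimes1+1\otimes\vec\sigma).
\end{equation}
The symmetric part of the real matrix $J$ is the Heisenberg exchange, its
antisymmetric part is the DM interaction, and $\vec b$ is the field. We write
\begin{equation}\label{svd}
J=O_1\diag(J_1,J_2,J_3)\,O_2^T,\qquad O_1,O_2\in SO(3),\qquad
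J_1\ge J_2\ge|J_3| .
\end{equation}
When $J_1>J_2>|J_3|$ we use Baxter's parametrization \cite{baxter} by Jacobi
functions of modulus $\kappa\in(0,1)$ and real quarter period $K$,
\begin{equation}\label{param}
J_1:J_2:J_3=(1+\kappa\sn^2\eta):(1-\kappa\sn^2\eta):\cn\eta\,\dn\eta,
\qquad0<\eta<2K .
\end{equation}
Explicitly, with $\Gamma=(J_1-J_2)/(J_1+J_2)$, the modulus is fixed by
$\kappa+\kappa^{-1}=2(J_1^2+J_2^2-2J_3^2)/(J_1^2-J_2^2)$. This number lies in
$(2,\Gamma+\Gamma^{-1}]$, so $\Gamma\le\kappa<1$. Then $\eta$ is fixed by
$\sn^2\eta=\Gamma/\kappa$ and the sign of $J_3$. We define
\begin{equation}\label{Dstar}
D_*(J)=\begin{cases}
n&\text{if }J_1>J_2>|J_3|\text{ and }\dfrac{\eta}{2K}=\dfrac rn
\text{ in lowest terms, }n\text{ even},\\[6pt]
\infty&\text{in all other cases.}
\end{cases}
\end{equation}
Our only assumption is
\begin{equation}\label{hyp}
\operatorname{rank}J\ge2\qquad\text{and}\qquad D<D_*(J).
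\end{equation}
It does not involve the field. It holds \emph{for every} $D$ unless $J$ lies in
a countable union of hypersurfaces. In particular it holds for every $D$ when
two singular values of $J$ are equal and non-zero. This includes isotropic
exchange with any DM vector, and XXZ exchange (other than the Ising limit) with
a DM vector along its axis.

For two spin states $v,v'$ let $E(v,v')$ be the normalized expectation value of
$h$ in $|v\ra|v'\ra$, that is, the classical energy of a bond.

\begin{theorem}\label{energy}
Assume (\ref{hyp}), and let $A_0,A_1$ define a matrix product eigenstate with
energy $\ep$ per site. Then there are non-zero vectors $v_1,\dots,v_D\in\C^2$
with
\begin{equation}\label{factor}
\det(x_0A_0+x_1A_1)=\prod_{i=1}^D\big(x_0\la0|v_i\ra+x_1\la1|v_i\ra\big),
\end{equation}
and there is a permutation $\pi$ such that
$\la v_i^\perp,v_{\pi(i)}^\perp|h|v_i,v_{\pi(i)}\ra=0$ for all $i$ and
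\begin{equation}\label{formula}
\ep=\frac1D\sum_{i=1}^DE(v_i,v_{\pi(i)}).
\end{equation}
\end{theorem}

\begin{theorem}\label{ground}
Assume (\ref{hyp}). The chain has a matrix product ground state of dimension at
most $D$ if and only if there is a product state of some period $p\le D$ which
is an eigenstate with energy $N\ep_0$ on all rings with $N$ divisible by $p$.

Moreover, if a matrix product eigenstate of dimension $D$ is the unique ground
state for all large $N$, or for all large multiples $N$ of a fixed integer,
then for these $N$ it is proportional to $|v\ra^{\otimes N}$ for a single spin
state $v$.
\end{theorem}

The rest of this section contains the proofs. Adding a constant to $h$, we take
$\ep=0$.

\subsection{The curve of neighboring spins}

Let
\[
|v(z)\ra=|0\ra+z|1\ra,\qquad\la x(z)|=z\la0|-\la1|,\qquad
\la x(z)|v(w)\ra=z-w .
\]
Both depend holomorphically on $z$. We put
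\begin{equation}
\vec e(z)=\la x(z)|\vec\sigma|v(z)\ra=\big(z^2-1,\,-i(z^2+1),\,2z\big).
\end{equation}
The amplitude for $h$ to flip both spins of a product state is proportional to
\begin{equation}\label{F}
F(z,w)=\la x(z),x(w)|h|v(z),v(w)\ra=\vec e(z)\cdot J\,\vec e(w),
\end{equation}
which does not depend on the field. The curve $F=0$ is familiar from the study
of product eigenstates \cite{baxter,gp}. On this curve
\begin{equation}\label{ket}
h|v,v'\ra=|u,v'\ra+|v,u'\ra+E(v,v')|v,v'\ra,\qquad u\perp v,\quad u'\perp v',
\end{equation}
where $v=v(z)$ and $v'=v(w)$.

Since $\vec e\cdot\vec e=0$ and $\vec e\ne0$, the real and imaginary parts of
$\vec e(z)$ are linearly independent. They cannot both lie in the kernel of
$J^T$ when $\operatorname{rank}J\ge2$. Therefore
\begin{equation}\label{noline}
\text{for every fixed }z,\text{ the polynomial }F(z,\cdot)\text{ is not zero.}
\end{equation}

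The bras $\la x(z)|,\la0|$ form a basis, with dual basis $-|1\ra,|v(z)\ra$.
Expanding in it,
\begin{equation}\label{bra}
\la x(z),x(w)|h=F\,\la0,0|+f_1\la0,x(w)|+f_2\la x(z),0|+f_0\la x(z),x(w)|,
\end{equation}
where $f_0,f_1,f_2$ are polynomials in $z$ and $w$ whose form we will not need.
Equation (\ref{hAA}) now becomes
\begin{equation}\label{pencil}
F\,A_0^2+f_1A_0A(w)+f_2A(z)A_0+f_0A(z)A(w)=U(z)A(w)+A(z)U'(w).
\end{equation}

\subsection{The classical spins of a matrix product state}

Theorem \ref{energy} is covariant under a common $SU(2)$ rotation of all spins,
which replaces $A_0,A_1$ by linear combinations and leaves $J_1,J_2,J_3$
unchanged. After a generic rotation we may assume that, in each irreducible
block, $A_0$ has the largest rank among all combinations of $A_0$ and $A_1$.

\begin{lemma}\label{inv}
The matrix $A_0$ is invertible.
\end{lemma}

\begin{proof}
All matrices in (\ref{pencil}) are block diagonal, so we work in one
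irreducible block, of size $d$. Suppose that $\ker A_0\ne0$. The
$\C[z]$-module
\[
\mathcal M=\C[z]^d/A(z)\C[z]^d
\]
is finitely generated, so its torsion submodule is annihilated by a polynomial
$t(z)\ne0$. Let $\mathcal W$ be the set of $w\in\C$ for which $A(w)$ has the
same rank as $A_0$ and $F(\cdot,w)$ is non-zero and coprime to $t$. By
(\ref{noline}), $\mathcal W$ omits only finitely many points. Put
\[
R=\sum_{w\in\mathcal W}\ker A(w),\qquad S=A_0R .
\]
As $w\to\infty$ in $\mathcal W$, the matrix $A(w)/w$ tends to $A_0$ at constant
rank, so its kernel tends to $\ker A_0$. Hence $\ker A_0\subset R$. It follows
that $\dim S<\dim R$ and that
\begin{equation}\label{pull}
A_0y\in S\quad\Longrightarrow\quad y\in R .
\end{equation}
Also $A_1R\subset S$, since $A_1r=wA_0r$ for $r\in\ker A(w)$.

Take $w\in\mathcal W$ and $r\in\ker A(w)$, and let $s=A_0r$. Applying
(\ref{pencil}) to $r$ shows that $F(z,w)A_0s\in A(z)\C[z]^d$. Thus the class of
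$A_0s$ in $\mathcal M$ is a torsion element. It is annihilated by the coprime
polynomials $F(\cdot,w)$ and $t$, so it is zero. We can therefore write
$A_0s=A(z)\sum_{j=0}^lm_jz^j$, which means
\[
A_0m_l=0,\qquad A_0m_{j-1}=A_1m_j\quad(1\le j\le l),\qquad A_0s=-A_1m_0 .
\]
By (\ref{pull}) and $A_1R\subset S$ we find successively that
$m_l,\dots,m_0,s$ lie in $R$. Hence $S\subset R$, and both $R$ and $S$ are
invariant under $A_0$ and $A_1$. Irreducibility and $\dim S<\dim R$ force
$R=\C^d$ and $S=0$. Then both matrices vanish in this block, contrary to our
reduction.
\end{proof}

Let $z_1,\dots,z_D$ be the eigenvalues of $Y=A_1A_0^{-1}$, counted with
multiplicity. Since $A(z)=(z-Y)A_0$, the vectors $v_i=v(z_i)$ satisfy
(\ref{factor}) up to the factor $\det A_0$, which can be absorbed in one of
them.

\begin{lemma}\label{match}
There is a permutation $\pi$ with $F(z_i,z_{\pi(i)})=0$ for all $i$.
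\end{lemma}

\begin{proof}
Multiplying (\ref{pencil}) on the right by $A_0^{-1}$ gives
\[
F(z,w)A_0=(z-Y)\,W(z,w)+W'(z,w)\,(w-Y)
\]
with matrix polynomials $W,W'$. The linear map $z^aw^bM\mapsto Y^aMY^b$
annihilates the right hand side. Writing $F=\sum F_{ab}z^aw^b$, we obtain
\begin{equation}\label{FY}
\sum_{a,b}F_{ab}\,Y^aA_0Y^b=0 .
\end{equation}
Use a Jordan basis of $Y$, with diagonal entries $z_1,\dots,z_D$. On the block
of matrices whose rows belong to the eigenvalue $\zeta$ and whose columns
belong to the eigenvalue $\zeta'$, the map $M\mapsto\sum F_{ab}Y^aMY^b$ equals
$F(\zeta,\zeta')$ plus a nilpotent map. Hence (\ref{FY}) implies
$(A_0)_{ij}=0$ unless $F(z_i,z_j)=0$. Since $\det A_0\ne0$, there is a
permutation with $(A_0)_{i\pi(i)}\neq0$ for all $i$.
\end{proof}

\subsection{A functional equation on the curve}

For a point $a$ of the Riemann sphere define
\[
t_a(z)=\frac{1+\bar az}{z-a},\qquad t_\infty(z)=z .
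\]
This function has a simple pole at $a$ and a simple zero at the antipode of
$a$. By partial fractions, every rational function has a unique finite
expansion
\begin{equation}
P(z)=\la P\ra+\sum_a\sum_{j\ge1}c_{a,j}\,t_a(z)^j ,
\end{equation}
which defines its constant term $\la P\ra$. A rotation of the sphere is a
M\"obius map which preserves antipodal pairs, so it takes each $t_a$ to a
multiple of another one. Hence $\la P\ra$ is invariant under rotations.

\begin{lemma}\label{func}
Assume (\ref{hyp}). Let $P,Q$ be rational functions with $\deg P\le D$, and
suppose that
\begin{equation}\label{PQ}
P(z)+Q(w)-c=F(z,w)\,\Theta(z,w),
\end{equation}
where $c$ is a constant and $\Theta$ is a rational function whose denominator
is a polynomial in $z$ times a polynomial in $w$. Then
\begin{equation}\label{const}
\la P\ra+\la Q\ra=c .
\end{equation}
If $J_2=|J_3|$, then $P$ and $Q$ are constant.
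\end{lemma}

\begin{proof}
Under a rotation of $z$, the vector $\vec e(z)$ is rotated and multiplied by a
rational function of $z$. We may therefore rotate $z$ and $w$ independently,
without changing the form of (\ref{PQ}), the degrees or the constant terms. By
(\ref{svd}) we can assume that $J$ is diagonal.

There are two situations in which (\ref{const}) is immediate. One is that $P$
and $Q$ are constant. The other is that $P(z)+Q(\lambda z)=c$ for some
$|\lambda|=1$, because $z\mapsto\lambda z$ is a rotation. We show that one of
them always occurs.

\emph{Two equal singular values.} After further rotations $J$ is a non-zero
multiple of $\diag(1,1,\Delta)$ with real $\Delta$, and $J_2=|J_3|$ corresponds
to $|\Delta|\ge1$. Then
\[
F\propto(w-qz)(w-q^{-1}z),\qquad q+q^{-1}=2\Delta ,
\]
so that $P(z)+Q(q^{\pm1}z)=c$. If $|\Delta|<1$, then $|q|=1$ and we are done.
If $|\Delta|>1$, then $Q(q^2z)=Q(z)$ with $|q|\ne1$, so $Q$ and $P$ are
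constant. If $|\Delta|=1$, then $F$ is a square. Differentiating (\ref{PQ})
with respect to $z$ and setting $w=qz$ gives $dP/dz=0$, and again both
functions are constant.

\emph{Distinct singular values.} By (\ref{F}) and (\ref{param}),
\[
F\propto z^2+w^2-2zw\cn\eta\dn\eta-\kappa\sn^2\eta\,(1+z^2w^2).
\]
Put $z(u)=\sqrt\kappa\,\sn u$. The addition theorem for $\sn$ gives
$F(z(u),z(u\pm\eta))=0$, and therefore
\begin{equation}\label{shift}
P(z(u))+Q(z(u\pm\eta))=c .
\end{equation}
It follows that $P(z(u))$ and $Q(z(u))$ have the period $2\eta$, in addition to
the periods $4K$ and $2iK'$ of $\sn$. If $\eta/2K$ is irrational they are
constant. Otherwise let $\eta/2K=r/n$ in lowest terms.

If $n$ is odd, we may replace $\eta$ by $n\eta=2Kr$ in (\ref{shift}). Since
$z(u+2K)=-z(u)$, this gives $P(z)+Q((-1)^rz)=c$, as required.

If $n$ is even, we use that $P(z(u))$ has the periods $4K/n$ and $2iK'$. If it
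is not constant, it has at least two poles, counted with multiplicity, in each
cell of these periods. It then has at least $2n$ poles in a cell of the periods
$4K,2iK'$. The latter number equals $2\deg P\le2D<2n$, a contradiction. So $P$
is constant, and by (\ref{shift}) so is $Q$.
\end{proof}

\subsection{The energy}

We can now prove Theorem \ref{energy}. Let
\[
G(z)=\tr\big[A(z)^{-1}A_0\big]=\sum_i\frac1{z-z_i},
\]
and put $B(z)=\tr[U(z)A(z)^{-1}]$ and $B'(z)=\tr[U'(z)A(z)^{-1}]$. Multiply
(\ref{pencil}) by $A(z)^{-1}$ on the left and by $A(w)^{-1}$ on the right, and
take the trace:
\begin{equation}\label{quantum}
F\,\tr\big[A(z)^{-1}A_0^2A(w)^{-1}\big]+f_1G(z)+f_2G(w)+Df_0=B(z)+B'(w).
\end{equation}

The classical spins satisfy an identity of the same shape. By Lemma
\ref{match}, equation (\ref{ket}) holds for each pair $(v_i,v_{\pi(i)})$. We
denote the two vectors which appear in it by $u_i\perp v_i$ and
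$u'_{\pi(i)}\perp v_{\pi(i)}$, and the energy by $E_i$. Apply (\ref{bra}) to
$|v_i,v_{\pi(i)}\ra$, divide by $(z-z_i)(w-z_{\pi(i)})$ and sum over $i$:
\begin{multline}\label{classical}
F\sum_i\frac1{(z-z_i)(w-z_{\pi(i)})}+f_1G(z)+f_2G(w)+Df_0\\
=\sum_i\frac{\la x(z)|u_i\ra}{z-z_i}+\sum_i\frac{\la x(w)|u'_i\ra}{w-z_i}
+\sum_iE_i .
\end{multline}
In the difference of (\ref{quantum}) and (\ref{classical}) the terms with
$f_0,f_1,f_2$ cancel. What remains is (\ref{PQ}), with $c=\sum_iE_i$ and
\[
P(z)=B(z)-\sum_i\frac{\la x(z)|u_i\ra}{z-z_i},\qquad
Q(w)=B'(w)-\sum_i\frac{\la x(w)|u'_i\ra}{w-z_i}.
\]
The function $\Theta$ has the denominator $\det A(z)\det A(w)$. The product
$P(z)\det A(z)$ is a polynomial of degree at most $D$, so $\deg P\le D$. Lemma
\ref{func} therefore gives $\la P\ra+\la Q\ra=\sum_iE_i$.

On the other hand $B(z)+B'(z)=0$ by (\ref{stat}), so that
\begin{equation}\label{diag}
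P(z)+Q(z)=-\sum_i\frac{\la x(z)|u_i+u'_i\ra}{z-z_i}.
\end{equation}
A vector orthogonal to $v(z_i)$ is a multiple of $\bar z_i|0\ra-|1\ra$. Hence
the $i$-th term of (\ref{diag}) is a multiple of $t_{z_i}(z)$, and
$\la P\ra+\la Q\ra=0$. We conclude that $\sum_iE_i=0=D\ep$, which proves
Theorem \ref{energy}.\qed

\medskip
We record one more consequence. If $J_2=|J_3|$, the left hand side of
(\ref{diag}) is constant, so all residues vanish. Using one fixed vector for
each spin direction which occurs in (\ref{factor}), this reads
\begin{equation}\label{res}
\sum_{i:\,v_i=v}(u_i+u'_i)=0\qquad\text{for each }v .
\end{equation}
In this form the statement does not depend on the choice of spin axes.

\subsection{Ground states}

We turn to Theorem \ref{ground}. Let $\ep=\ep_0$. Each cycle of $\pi$, say
$(v_1,\dots,v_p)$, defines a product state of period $p\le D$. By the
variational principle its energy per site is at least $\ep_0$. By
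(\ref{formula}), the average of these energies, weighted by the lengths of the
cycles, equals $\ep_0$. Thus each of them equals $\ep_0$.

Consequently each cycle minimizes $\sum_{k=1}^pE(v_k,v_{k+1})$, with
$v_{p+1}=v_1$, over all choices of $p$ spins. By (\ref{ket}), changing $v_k$ by
$\delta v\perp v_k$ changes this sum, to first order, by
$2\,\mathrm{Re}\,\la\delta v|u_k+u'_k\ra/\la v_k|v_k\ra$. Hence
\begin{equation}\label{oneflip}
u_k+u'_k=0\qquad\text{for all }k .
\end{equation}
When (\ref{ket}) is summed over the bonds of a ring whose length is divisible
by $p$, all single spin flips now cancel. The product state is therefore an
eigenstate with energy $N\ep_0$.

Conversely, suppose that such a product state is given. Let $X|m\ra=|m+1\ra$
and $Z|m\ra=e^{2\pi im/p}|m\ra$ be the generalized Pauli operators in $p$
dimensions. Choose polynomials $a_0,a_1$ with
$a_j(e^{2\pi im/p})=\la j|v_m\ra$, and put
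\begin{equation}\label{weyl}
A_j=a_j(Z)\,X^{-1} .
\end{equation}
Then $|\Psi_N\ra$ is the sum of the $p$ translates of the product state if $p$
divides $N$, and it is zero otherwise. It is not zero for all $N$, because the
algebra spanned by the non-empty words is not nilpotent. So it is a matrix
product ground state.

Finally, suppose that $|\Psi_N\ra$ is the unique ground state as in the
theorem. For $N$ divisible also by $p$ it must be proportional to the product
state. Translation invariance then makes all the $v_k$ parallel to one vector
$v$. By (\ref{ket}) and (\ref{oneflip}), $|v\ra^{\otimes N}$ is an eigenstate
with energy $N\ep_0$ for every $N$, and uniqueness completes the proof.\qed

\section{Axially symmetric exchange in a uniform field}\label{axial}

We now apply these results to
\begin{multline}\label{Haxial}
H=-\sum_k\Big[\cos\theta\,(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1})
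+\sin\theta\,(\sigma^x_k\sigma^y_{k+1}-\sigma^y_k\sigma^x_{k+1})
+\Delta\,\sigma^z_k\sigma^z_{k+1}\Big]\\
+\sum_k(b_x\sigma^x_k+b_z\sigma^z_k).
\end{multline}
Up to a scale and a rotation about the $z$ axis, this is the general XXZ chain
with an axial DM vector in a field of any direction. The singular values of $J$
are $1,1,|\Delta|$, so (\ref{hyp}) holds for all $D$. For $\Delta=1$,
$\vec b=0$ and $\theta=2\pi/D$ it is, up to a factor and a constant, the sum of
the local projectors found in \cite{source}.

\begin{theorem}\label{ax}
Let $\sin\theta\ne0$ in (\ref{Haxial}).

(a) If $|\Delta|\ge1$ and $b_x\ne0$, there is no matrix product eigenstate, of
any dimension and at any energy.

(b) Leave aside the case in which $|\Delta|<1$, $b_z=0$ and $b_x\ne0$ all hold.
Then a matrix product ground state exists if and only if either one exists with
$D=1$, or
\[
\Delta=1,\qquad\vec b=0,\qquad\theta/2\pi\ \text{is rational}.
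\]
The first alternative requires $b_x=0$ or $\Delta=\cos\theta$.
\end{theorem}

\begin{proof}
With $\omega=e^{i\theta}$ and $q+q^{-1}=2\Delta$, equation (\ref{F}) gives
\begin{equation}\label{Fax}
F(z,w)=2(\omega z^2+\omega^{-1}w^2-2\Delta zw)
=2\omega^{-1}(w-\omega qz)(w-\omega q^{-1}z).
\end{equation}
On this curve a spin $|0\ra$ or $|1\ra$ can only be preceded and followed by
itself, and then $u+u'$ is $b_x$ times the flipped spin. On any other cycle
\[
z_{k+1}=\omega q^{s_k}z_k,\qquad s_k=\pm1,\qquad z_k\ne0,\infty .
\]
Since $\la0|\vec\sigma|v(w)\ra=\frac12\,d\vec e/dw$, applying $\la x(z),0|$ and
$\la0,x(w)|$ to (\ref{ket}) gives
\[
\la x(z)|u\ra=\tfrac12\partial_wF+\tfrac12\vec b\cdot\vec e(z),\qquad
\la x(w)|u'\ra=\tfrac12\partial_zF+\tfrac12\vec b\cdot\vec e(w).
\]
Inserting (\ref{Fax}) we find
\begin{equation}\label{amp}
z_k^{-1}\la x(z_k)|u_k+u'_k\ra
=(s_k-s_{k-1})(q-q^{-1})+b_x(z_k-z_k^{-1})+2b_z .
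\end{equation}

(a) Here $J_2=|J_3|=1$, so (\ref{res}) applies. It excludes the spins $|0\ra$
and $|1\ra$. For any other spin $z$ it says that the average of (\ref{amp})
over the occurrences of $z$ vanishes. Since $q$ is real, $z-z^{-1}$ is real,
and hence $z$ is real. Then $z_{k+1}/z_k=\omega q^{\pm1}$ is real, which
contradicts $\sin\theta\ne0$.

(b) By Theorem \ref{ground} and its proof, a matrix product ground state gives
a cycle with energy $\ep_0$ per site which satisfies (\ref{oneflip}). If its
spins are all equal we have the first alternative. The spin is then either
$|0\ra$ or $|1\ra$, which needs $b_x=0$, or it satisfies
$F(z,z)=4z^2(\cos\theta-\Delta)=0$ with $z\neq0$. Suppose now that the spins
are not all equal, so that (\ref{amp}) vanishes for all $k$.

If $b_x\ne0$, then $|\Delta|<1$ by (a), and so $b_z\ne0$. In this case $|q|=1$
and $z_k=re^{i\varphi_k}$ with $r$ independent of $k$. The real and imaginary
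parts of (\ref{amp}) give
\[
b_x(r-r^{-1})\cos\varphi_k=-2b_z,\qquad
b_x(r+r^{-1})\sin\varphi_k=-2(s_k-s_{k-1})\,\mathrm{Im}\,q .
\]
By the first equation $\cos\varphi_k$ is constant. Thus $|\sin\varphi_k|$ is
constant, and it is not zero because the spins are not all equal. By the second
equation $s_k$ and $\sin\varphi_k$ both alternate in sign. This gives
$z_{k+2}=\omega^2z_k$ and $z_{k+2}=z_k$, contradicting $\sin\theta\ne0$.

Hence $b_x=0$. Summing (\ref{amp}) over the cycle gives $b_z=0$, and then
either $q=\pm1$ or $s_k$ is constant. In both cases $z_{k+1}/z_k$ is a fixed
root of unity, so $|q|=1$ and $|\Delta|\le1$. All spins have the same polar
angle $\vartheta$, and each bond has the energy
$-\mathrm{Re}\,q\,\sin^2\vartheta-\Delta\cos^2\vartheta=-\Delta$. The trial
state $z_k=\omega^k$ has energy $-1$ on all bonds of a ring except possibly
one, so $\ep_0\le-1$. Therefore $\Delta=q=1$ and $\omega$ is a root of unity.

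Conversely, at these couplings the local term is $2|\psi\ra\la\psi|-1$ with
$|\psi\ra=|10\ra-\omega|01\ra$, and the spiral $z_k=\omega^k$ is a periodic
product ground state, as in \cite{source}.
\end{proof}

Thus the restriction to specified couplings in \cite{source} is not a
limitation of the algebra used there. In the range covered by part (b), no
choice of matrices gives any other chain with a DM term, except those which
have a fully polarized ground state. Part (a) shows that an arbitrarily weak
transverse field removes every matrix product eigenstate of the chains of
\cite{source}.

\section{One and two-point correlation functions in a field}\label{corr}

To keep such a state in a transverse field, one must deform the exchange
together with the field. By Theorem \ref{ground} it suffices to look for
matrices of the form (\ref{weyl}). We work out one family for each $D\ge2$. It
is frustration free and belongs to the class of rank-one chains studied in
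\cite{bg}, and it arises from the model of \cite{source} by a local
conjugation of the kind used in \cite{wks}. We include it to display the
couplings and the correlation functions.

Let $\theta=2\pi/D$, $\omega=e^{i\theta}$ and $\rho=\tanh(\lambda/2)$ with real
$\lambda$, and take
\begin{equation}\label{family}
A_0=(1+\rho Z)X^{-1},\qquad A_1=(\rho+Z)X^{-1}.
\end{equation}
For $N$ divisible by $D$ the state is the sum of the $D$ product states with
spins
\[
z_k=g(\omega^{m+k}),\qquad g(\zeta)=\frac{\zeta+\rho}{1+\rho\zeta},\qquad
m=0,\dots,D-1 .
\]
Neighboring spins $z,w$ obey $(w-\rho)(1-\rho z)=\omega(z-\rho)(1-\rho w)$.
This is the condition $\la\psi|v(z),v(w)\ra=0$ for
\[
|\psi\ra=\alpha(|00\ra+|11\ra)+\beta(|01\ra+|10\ra)-i\gamma(|01\ra-|10\ra),
\]
where $\alpha=-\sin\frac\theta2\sinh\lambda$,
$\beta=\sin\frac\theta2\cosh\lambda$ and $\gamma=\cos\frac\theta2$. In terms of
Pauli operators,
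\begin{align*}
2|\psi\ra\la\psi|={}&(\alpha^2+\beta^2+\gamma^2)
+(\alpha^2+\beta^2-\gamma^2)\sigma^x_1\sigma^x_2
+(\beta^2-\alpha^2-\gamma^2)\sigma^y_1\sigma^y_2\\
&+(\alpha^2-\beta^2-\gamma^2)\sigma^z_1\sigma^z_2
-2\beta\gamma(\sigma^x_1\sigma^y_2-\sigma^y_1\sigma^x_2)\\
&+2\alpha\beta(\sigma^x_1+\sigma^x_2)+2\alpha\gamma(\sigma^y_1-\sigma^y_2).
\end{align*}
The last term cancels around the ring. With
$\delta=(1-\cos\theta)\sinh^2\lambda$, the state (\ref{family}) is therefore a
ground state, with energy $-N(1+\delta)$, of
\begin{multline}\label{Hfield}
H=-\sum_k\Big[(\cos\theta-\delta)\,\sigma^x_k\sigma^x_{k+1}
+\cos\theta\,\sigma^y_k\sigma^y_{k+1}+\sigma^z_k\sigma^z_{k+1}\\
+\sin\theta\cosh\lambda\,(\sigma^x_k\sigma^y_{k+1}-\sigma^y_k\sigma^x_{k+1})
+(1-\cos\theta)\sinh2\lambda\;\sigma^x_k\Big].
\end{multline}
The field is uniform and can have any strength. It is of first order in
$\lambda$, while the change in the exchange is of second order.

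The $D$ product states have equal norms and differ at every site, so the cross
terms between them vanish exponentially as $N\to\infty$. Since $|z_k|=1$, the
spins lie in the $x$-$y$ plane, with $\la\sigma^x_k+i\sigma^y_k\ra=z_k$ in each
product state. Expanding $g$ in a geometric series and using $\zeta^D=1$, we
get $g(\zeta)=\sum_{j=0}^{D-1}g_j\zeta^j$ with
\[
g_0=\frac{\rho+(-\rho)^{D-1}}{1-(-\rho)^D},\qquad
g_j=\frac{(1-\rho^2)(-\rho)^{j-1}}{1-(-\rho)^D}\quad(1\le j\le D-1).
\]
The averages of $z_k$ and $\bar z_kz_{k+r}$ over $m$ are $g_0$ and
$\sum_jg_j^2\omega^{jr}$. In the thermodynamic limit we thus find
\begin{equation}
\la\sigma^x_k\ra=g_0,\qquad\la\sigma^y_k\ra=\la\sigma^z_k\ra=0,
\end{equation}
and, at any distance $r\ge1$,
\begin{equation}
\la\vec\sigma_k\cdot\vec\sigma_{k+r}\ra
+i\la(\vec\sigma_k\times\vec\sigma_{k+r})^z\ra
=g_0^2+\left(\frac{1-\rho^2}{1-(-\rho)^D}\right)^2
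\frac{\omega^r-\rho^{2D-2}}{1-\rho^2\omega^r}.
\end{equation}
At $\rho=0$ the right hand side is $\omega^r$, which describes the uniform
spiral. The field keeps the period of the spiral and bunches its spins along
the $x$ axis.

\section{Discussion}

We have attached $D$ classical spins to each matrix product eigenstate of a
nearest-neighbor spin 1/2 chain satisfying (\ref{hyp}), and shown that they
determine its energy. As a result, such a chain can have an exact matrix
product ground state only when mean-field theory gives its exact ground state
energy per site. Larger matrices and cancellations between neighboring bonds
produce no solvable Hamiltonians beyond those obtained from the generalized
Pauli matrices in (\ref{weyl}). In particular none of these chains, frustrated
or not, is a spin 1/2 analogue of the model of \cite{aklt}. Entangled matrix
product states can still occur inside a degenerate ground space, or as excited
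states as in \cite{ge}.

Our proof leaves open two kinds of exchange matrices. The first consists of
those of rank one, such as the Ising chain. The second consists of those with
$D_*(J)\le D$. These lie on a countable family of hypersurfaces, which has
measure zero but is dense, and which contains the anisotropic XY chain.

The condition $D<D_*$ cannot simply be dropped from Theorem \ref{energy}. Let
$\tau=\cos\phi\,\sigma^z+\sin\phi\,\sigma^x$ with $0<\phi<\pi/2$, and consider
\[
H=\sum_k(1-\tau_k)(\sigma^z_{k-1}+\sigma^z_{k+1}).
\]
The singular values of $J$ are $1\pm\cos\phi$ and $0$, so $\eta=K$ and $D_*=2$.
This Hamiltonian annihilates $|a\ra^{\otimes N}$, where $\tau|a\ra=|a\ra$. It
also commutes with the product of controlled-$Z$ gates on all bonds, which maps
$\sigma^x_k$ to $\sigma^z_{k-1}\sigma^x_k\sigma^z_{k+1}$. Applying these gates
gives a matrix product eigenstate with $\ep=0$, $D=2$ and
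$(A_i)_{lm}=\delta_{il}\la i|a\ra(-1)^{lm}$. Its classical spins are $|0\ra$
and $|1\ra$, and the two permutations give $\mp2\cos\phi\neq0$ on the right
hand side of (\ref{formula}). This state is not a ground state, since $H$ is
traceless and has product states of negative energy density. We do not know
whether Theorem \ref{ground} holds at the exceptional couplings. A homogeneous
nearest-neighbor spin 1/2 chain whose unique ground state is an entangled
matrix product state, if one exists, must be sought among them.

\end{document}
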